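\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{eple}[theorem]{Example}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\CY}{\mathcal Y}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gp}{\mathfrak p}

\title{Mad families, unbounded reals and saturated ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

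\begin{document}
\maketitle

\begin{abstract}
Laflamme asked whether the filter associated with a maximal almost
disjoint family can always be diagonalized without adding an unbounded
real. We show that under Martin's axiom this becomes a problem about
large cardinals. For ccc forcing, a positive answer is equivalent to the
existence of an $\omega_1$-saturated ideal on a cardinal below $\gc$. For
proper forcing, it is equiconsistent with a measurable cardinal. If
$\gc=\omega_2$, the answer is negative for all forcings preserving
$\omega_1$, and for $\omega_2$-cc forcing it is positive exactly when
$\omega_1$ carries a saturated ideal. These results come from a single
family which such forcings can destroy only by adding a countably complete
ultrafilter over the ground model.
\end{abstract}

\section{Introduction}

The complements of the members of a maximal almost disjoint (mad) family
$\CA$ generate a filter $\CF(\CA)$, and diagonalizing this filter amounts
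to destroying the maximality of $\CA$. With the consistency of $\gd<\ga$
in view, Laflamme \cite[Question 5]{laf} asked whether this can always be
done without adding an unbounded real. He had shown in \cite{zap} that it
can be done for every $F_\sigma$ filter. Raghavan and Shelah \cite{rs}
later proved that it cannot be done for the density filter.

Shelah \cite{shelah} obtained $\gd<\ga$ with $\gd\geq\omega_2$. In his
first model, mad families are destroyed by averaging their members along
the measure on a measurable cardinal. On the negative side, Guzm\'an and
Hru\v s\'ak \cite{gh} showed that the Shelah--Stepr\=ans families studied
in \cite{bghr} survive all strategically bounding forcings. Recently
Pelayo-G\'omez \cite{pg} proved that if $\gd=\omega_1$, then some mad
family of size $\omega_1$ survives every extension without unbounded
reals. His paper also gives the history of the version for proper forcing,
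which was raised by Shelah, by Hru\v s\'ak, and by Brendle, Guzm\'an,
Hru\v s\'ak and Raghavan. His proof depends on the initial segments of the
family being countable.

We treat the problem under Martin's axiom (MA), where the initial segments
may be uncountable. The answer is then no longer always negative, and our
main result, Theorem \ref{main}, identifies the reason. There is a mad
family which can be destroyed only in extensions containing a measure
along which to average, and such extensions destroy all mad families at
once. Section 3 turns this into exact equivalences with the existence of
saturated ideals. The theorem applies to extensions without unbounded
reals that preserve one specific stationary set. This covers proper and
$\gc$-cc forcing, but not arbitrary forcing. Section 4 shows that the
question as posed has a positive answer under Martin's Maximum. It also
answers Question 4 of \cite{laf} negatively under MA, and Questions 1 and
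3 negatively in ZFC.

We follow \cite{blass} for cardinal characteristics and \cite{jech} for
forcing. Mad families are infinite. We write $X\perp\CB$ if $X\cap B$ is
finite for all $B\in\CB$. An infinite set \emph{diagonalizes} a filter if
it is almost contained in each of its members. For $\CF(\CA)$ this means
$X\perp\CA$, and an extension containing such an $X$ \emph{destroys}
$\CA$.

An \emph{extension} is a transitive model $W\supseteq V$ of ZFC with the
same ordinals. It is \emph{bounding} if every $f\in{}^\omega\omega\cap W$
lies below a member of $V$; it makes no difference whether everywhere or
eventually. A forcing is bounding if all its extensions are. Cardinals
such as $\gp$, $\gc$ and $\omega_1$ are always computed in $V$.

A \emph{partition} is a partition of $\omega$ into finite intervals. We
write $P\preceq Q$ if almost every interval of $Q$ contains an interval of
$P$. A set is \emph{$P$-dense} if it meets almost every interval of $P$.
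It is then $Q$-dense whenever $P\preceq Q$.

A \emph{$\sigma$-ideal} on a cardinal $\kappa$ is a proper ideal which
contains the singletons and is closed under countable unions. Such an
ideal $\CJ$ is \emph{$\lambda$-saturated} if $\CP(\kappa)/\CJ$ has the
$\lambda$-cc.

Recall that $\gp$ is regular, that $\gp\leq\gb\leq\ga$, and that MA
implies $\gp=\gc$. We use the following standard facts; see
\cite{blass,fremlin}.

\begin{prop}\label{facts}
Let $\kappa<\gp$.
\begin{enumerate}
\item If $\kappa$ subsets of $\omega$ have infinite finite intersections,
then some infinite set is almost contained in all of them.
\item Any $\kappa$ partitions have a $\preceq$-upper bound.
\item (Bell) Martin's axiom holds for $\sigma$-centered orders and
$\kappa$ dense sets.
\item (Rothberger, Silver) If $S\sub{}^\omega2$ has size $\kappa$, then
every subset of $S$ is relatively $F_\sigma$ in $S$.
\end{enumerate}
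\end{prop}

\section{Mad families and generic measures}

\begin{defn}
Let $W$ be an extension. A \emph{$V$-measure} on a cardinal $\kappa$ is an
ultrafilter $U\in W$ on the algebra $\CP(\kappa)\cap V$ such that
\begin{enumerate}
\item $U$ contains no finite set;
\item if $\la S_n:n\in\omega\ra\in V$ and $\bigcup_nS_n=\kappa$, then
$S_n\in U$ for some $n$.
\end{enumerate}
\end{defn}

Let $E$ be the set of ordinals below $\gc$ which have cofinality $\omega$
in $V$. This section is devoted to the following theorem.

\begin{theorem}\label{main}
Assume $\gp=\gc$. There is a mad family $\CA$ such that the following are
equivalent for every bounding extension $W$ in which $E$ is stationary:
\begin{enumerate}
\item $W$ destroys $\CA$.
\item $W$ destroys every mad family of $V$.
\item $W$ contains a $V$-measure on some $\kappa<\gc$.
\end{enumerate}
\end{theorem}

We start with the easy direction, which is the averaging idea of
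\cite{shelah}.

\begin{lem}\label{average}
An extension containing a $V$-measure on $\kappa$ destroys every mad
family of $V$ of size at least $\kappa$.
\end{lem}

\begin{proof}
Let $U$ be the measure. In $V$, choose distinct members $B_\beta$
($\beta<\kappa$) of the family $\CB$, and put
\[ X=\{i:\{\beta:i\in B_\beta\}\in U\}. \]
For each $m$, the sets $\{\beta:i\in B_\beta\}$ with $i\geq m$ cover
$\kappa$, so $X$ is infinite. For $B\in\CB$, the sets
$\{\beta:B_\beta\cap B\sub n\}$ cover all but at most one point of
$\kappa$. One of them is in $U$, and for that $n$ we have $X\cap B\sub n$.
\end{proof}

For the rest of the section assume $\gp=\gc$. By Proposition
\ref{facts}(2), we can fix a $\preceq$-increasing sequence
$\la P_\alpha:\alpha<\gc\ra$ which is cofinal among all partitions.

\begin{lem}\label{scale}
Let $W$ be a bounding extension.
\begin{enumerate}
\item Every infinite $X\sub\omega$ in $W$ is $P_\alpha$-dense for all
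large $\alpha<\gc$.
\item The ordinal $\gc$ has uncountable cofinality in $W$.
\item $E$ is stationary in $W$ if $W$ is obtained by a $\gc$-cc or a
proper forcing, or if $\gc=\omega_2$ and $W$ preserves $\omega_1$.
\end{enumerate}
\end{lem}

\begin{proof}
A bound in $V$ for the function $n\mapsto\min(X\sm n)$ gives a partition
in $V$ all of whose intervals meet $X$. This proves 1. Given countably
many partitions, some infinite set misses infinitely many intervals of
each, so 2 follows from 1.

For 3, a $\gc$-cc forcing preserves stationary subsets of the regular
cardinal $\gc$. In the other two cases, $E$ contains every ordinal below
$\gc$ which has cofinality $\omega$ in $W$. By 2, every club in $\gc$
contains such an ordinal.
\end{proof}

The next two lemmas extend to length $\gc$ the construction by reserved
intervals of Pelayo-G\'omez \cite[Section 3]{pg}. Call a sequence
$\la D_\beta:\beta<\xi\ra$ of subsets of $\omega$ \emph{spaced} if for
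every $\alpha$ and every finite $G\sub[\alpha,\xi)$, the set
$\bigcup_{\beta\in G}D_\beta$ misses infinitely many intervals of
$P_\alpha$. This property is preserved at limit stages.

\begin{lem}\label{spaced}
Let $\xi<\gc$ and let $\la D_\beta:\beta<\xi\ra$ be spaced.
\begin{enumerate}
\item For each $\alpha\leq\xi$ there is an infinite $N\sub P_\alpha$ with
$\bigcup N\perp\{D_\beta:\alpha\leq\beta<\xi\}$.
\item There is a partition $Q$ such that $\la D_\beta:\beta\leq\xi\ra$ is
spaced whenever $D_\xi$ misses infinitely many intervals of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, apply Proposition \ref{facts}(1) to the sets
$\{J\in P_\alpha:J\cap D_\beta=\emptyset\}$. For 2, choose for each
$\alpha\leq\xi$ and each finite $G\sub[\alpha,\xi)$ a partition whose
every interval contains an interval of $P_\alpha$ missed by
$\bigcup_{\beta\in G}D_\beta$. Let $Q$ be an upper bound for these
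partitions.
\end{proof}

\begin{lem}\label{capture}
There is a mad family $\CA=\{A_\xi:\xi<\gc\}$ with the following property,
where $\CA_\alpha=\{A_\xi:\xi<\alpha\}$. If $Y$ is $P_\alpha$-dense and
$Y\perp\CA_\alpha$, then some $A\in\CA$ contains $Y\cap J$ for infinitely
many $J\in P_\alpha$.
\end{lem}

\begin{proof}
List in type $\gc$ the pairs $(\alpha,Y)$ such that $Y$ is
$P_\alpha$-dense, each one cofinally often. We build a spaced sequence
$\la A_\xi:\xi<\gc\ra$. At stage $\xi$, let $(\alpha,Y)$ be the $\xi$-th
pair if it satisfies $\alpha\leq\xi$ and $Y\perp\CA_\alpha$, and let
$(\alpha,Y)=(0,\omega)$ otherwise. Take $N$ and $Q$ from Lemma
\ref{spaced}, and thin out $N$ so that $\bigcup N$ misses infinitely many
intervals of $Q$. Put
\[ A_\xi=Y\cap\bigcup N. \]
This set is infinite and keeps the sequence spaced. It is almost disjoint
from $A_\beta$ by the choice of $Y$ if $\beta<\alpha$, and by the choice
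of $N$ if $\alpha\leq\beta<\xi$.

The stated property is now clear. It implies maximality, since every
infinite set is $P_\alpha$-dense for some $\alpha$.
\end{proof}

This will be the family of the theorem. Given a new set $X\perp\CA$, we
must find in $V$ a set $Y\perp\CA_\alpha$ such that $X\cap Y$ is
$P_\alpha$-dense. If $\alpha$ is countable, one can bound the finite sets
$X\cap A_\beta$, $\beta<\alpha$, by a single function, as in \cite{pg}.
For uncountable $\alpha$ even making $X\cap Y$ infinite may be impossible:
an average of members of $\CA_\alpha$ is almost disjoint from every such
$Y$. The main lemma says that measures are the only obstruction.

\begin{lem}\label{key}
Let $\CB=\{B_\beta:\beta<\kappa\}\in V$ be an almost disjoint family of
size $\kappa<\gp$, and let $W$ be a bounding extension with no $V$-measure
on $\kappa$. For every infinite $X\in W$ with $X\perp\CB$ there is
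$Y\in V$ such that $Y\perp\CB$ and $X\cap Y$ is infinite.
\end{lem}

\begin{proof}
Fix a partition $P\in V$ such that $X$ is $P$-dense, and a sequence in $V$
of distinct points $z_\beta\in{}^\omega2$, $\beta<\kappa$. We first label
integers so that the labels along $B_\beta$ converge to $z_\beta$. This is
an embedding of the kind studied in \cite{ghk}. It need not exist on all
of $\omega$, but it does exist on a set which is large enough to meet $X$.

\medskip\noindent{\bf Claim 1:} In $V$ there are a union $Z$ of infinitely
many intervals of $P$, and sequences $\pi(i)\in{}^i2$ for $i\in Z$, such
that
\[ (\forall\beta<\kappa)(\forall^\infty i\in B_\beta\cap Z)\;
   \pi(i)=z_\beta\res i. \]

Consider pairs $(p,F)$, where $F\sub\kappa$ is finite and $p$ is a
function on a finite union of intervals of $P$ with $p(i)\in{}^i2$. Let
$(q,G)\leq(p,F)$ if $q\supseteq p$, $G\supseteq F$, and
$q(i)=z_\beta\res i$ whenever $\beta\in F$ and
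$i\in B_\beta\cap(\dom q\sm\dom p)$. This order is $\sigma$-centered. Any
$\beta$ can be added to $F$. Any interval of $P$ lying above $\dom p$ and
above the pairwise intersections of the $B_\beta$, $\beta\in F$, can be
added to $\dom p$. The claim follows from Proposition \ref{facts}(3).

\medskip
The set $X\cap Z$ is infinite. By K\"onig's lemma there is
$z\in{}^\omega2\cap W$ such that for every $n$ some $i_n\in X\cap Z$
satisfies $z\res n\sub\pi(i_n)$. Note that $i_n\geq n$. For a tree
$T\sub{}^{<\omega}2$ in $V$, let $[T]$ be its set of branches in $W$, and
put
\[ S_T=\{\beta<\kappa:z_\beta\in[T]\}. \]

\noindent{\bf Claim 2:} There is a tree $T\in V$ such that $z\in[T]$ and
$S_T$ is finite.

\medskip
Suppose not. Then the sets $S_T$, for $T\in V$ with $z\in[T]$, generate a
filter $U\in W$ on $\CP(\kappa)\cap V$ which contains no finite set. Let
$\la S_n:n\in\omega\ra\in V$ cover $\kappa$. By Proposition
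\ref{facts}(4), there is a sequence of trees $\la T_k:k\in\omega\ra\in V$
such that the sets $S_{T_k}$ cover $\kappa$ and each of them is contained
in some $S_n$.

If $z$ were in no $[T_k]$, then since $W$ is bounding there would be
$f\in V$ with $z\res f(k)\notin T_k$ for all $k$. The closed set
\[ \{y:(\forall k)\;y\res f(k)\notin T_k\} \]
is given by a tree in $V$, contains $z$, and contains no $z_\beta$. This
contradicts our assumption. So $z\in[T_k]$ for some $k$, and hence
$S_n\in U$ for some $n$. The case of covers by two sets shows that $U$ is
an ultrafilter. Thus $U$ is a $V$-measure on $\kappa$, a contradiction
which proves the claim.

\medskip
Fix such a tree $T$ and a function $g\in V$ with $i_n\leq g(n)$ for all
$n$. In $V$, define
\[ Y'=\{i\in Z:(\exists n)\;n\leq i\leq g(n)\text{ and }
        \pi(i)\res n\in T\}. \]
Every $i_n$ belongs to $Y'$, so $X\cap Y'$ is infinite. If
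$\beta\notin S_T$, choose $m$ with $z_\beta\res m\notin T$. Any $i\in Y'$
with $\pi(i)=z_\beta\res i$ satisfies $i\leq g(n)$ for some $n<m$. Hence
$Y'\cap B_\beta$ is finite by Claim 1. Since $S_T$ is finite and
$X\perp\CB$, the set $Y=Y'\sm\bigcup_{\beta\in S_T}B_\beta$ is as
required.
\end{proof}

Applied to $\CA_\alpha$, this gives a set $X\cap Y$ which may be far too
thin to be $P_\alpha$-dense. We shall correct this at a limit ordinal of
countable cofinality. For that we need to merge many candidates for $Y$
into one.

\begin{lem}\label{merge}
Let $P$ be a partition, and let $\CB$ and $\CY$ be families of fewer than
$\gp$ subsets of $\omega$ with $Y\perp\CB$ for all $Y\in\CY$. There are
$Y^*\perp\CB$ and $\rho<\gc$ such that the following holds for every $X$
in every extension. If $X\cap Y$ is $P$-dense for some $Y\in\CY$, then
$X\cap Y^*$ is $P_\rho$-dense.
\end{lem}

\begin{proof}
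Use the $\sigma$-centered order of pairs $(s,F)$ of finite sets
$s\sub\omega$ and $F\sub\CB$, where $(t,G)\leq(s,F)$ if $t\supseteq s$,
$G\supseteq F$ and $t\sm s$ is disjoint from $\bigcup F$. For $Y\in\CY$
and almost all $J\in P$, we can add $Y\cap J$ to $s$. Proposition
\ref{facts}(3) therefore gives $Y^*\perp\CB$ such that each $Y\in\CY$
satisfies $Y\cap J\sub Y^*$ for infinitely many $J\in P$. By Proposition
\ref{facts}(2), there is $\rho$ such that for each $Y\in\CY$ almost every
interval of $P_\rho$ contains such a $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\CA$ be the family of Lemma \ref{capture}. Since $\ga=\gc$, Lemma
\ref{average} gives $3\rightarrow2$, and $2\rightarrow1$ is trivial. For
$1\rightarrow3$, suppose that $X\in W$ is infinite, that $X\perp\CA$, and
that $W$ has no $V$-measure on a cardinal below $\gc$.

In $V$, enumerate $\CP(\omega)$ as $\la Y_\eta:\eta<\gc\ra$. For
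$\alpha,\gamma<\gc$, apply Lemma \ref{merge} to
\[ P=P_\gamma,\qquad \CB=\CA_\alpha,\qquad
   \CY=\{Y_\eta:\eta<\gamma\text{ and }Y_\eta\perp\CA_\alpha\}, \]
and call the results $Y^*_{\alpha,\gamma}$ and $\rho(\alpha,\gamma)$. The
ordinals closed under $\rho$ form a club in $\gc$.

In $W$, let $h(\alpha)$ be the least $\gamma$ for which there is
$\eta<\gamma$ such that $Y_\eta\perp\CA_\alpha$ and $X\cap Y_\eta$ is
$P_\gamma$-dense. Such a $\gamma<\gc$ exists by Lemmas \ref{key} and
\ref{scale}(1). Every larger $\gamma$ has the same property, so
\begin{equation}\label{dense}
X\cap Y^*_{\alpha,\gamma}\text{ is }P_{\rho(\alpha,\gamma)}\text{-dense
whenever }\gamma\geq h(\alpha).
\end{equation}
The function $h$ is nondecreasing, and $\gc$ has uncountable cofinality in
$W$. Hence the ordinals closed under $h$ also form a club. As $E$ is
stationary, some $\delta\in E$ is closed under both $h$ and $\rho$.

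Fix in $V$ an increasing sequence $\la\delta_n:n\in\omega\ra$ cofinal in
$\delta$. Since $W$ is bounding, there is a function $m\in V$ with
$\delta_{m(n)}\geq h(\delta_n)$ for all $n$. Put
$Y^n=Y^*_{\delta_n,\delta_{m(n)}}$. The sequence $\la Y^n:n\in\omega\ra$
belongs to $V$, and $Y^n\perp\CA_{\delta_n}$. By (\ref{dense}) and the
closure of $\delta$ under $\rho$, each $X\cap Y^n$ is $P_\delta$-dense.

It remains to glue these sets together. For $\beta<\delta$, the set
$A_\beta\cap Y^n$ is finite for almost all $n$. Since $|\delta|<\gb$ in
$V$, there is $u\in V$ such that
\[ (\forall\beta<\delta)(\forall^\infty n)\;A_\beta\cap Y^n\sub u(n). \]
Let $J_0,J_1,\dots$ be the intervals of $P_\delta$. Using once more that
$W$ is bounding, choose $k_0<k_1<\cdots$ in $V$ such that
$\min J_{k_n}\geq u(n)$ and $X\cap Y^n$ meets $J_k$ for all $k\geq k_n$.
Define in $V$
\[ Y=\bigcup_n\ \bigcup_{k_n\leq k<k_{n+1}}(Y^n\cap J_k). \]
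Then $Y\perp\CA_\delta$ by the choice of $u$, and $X\cap Y$ meets $J_k$
for all $k\geq k_0$. By Lemma \ref{capture}, some $A\in\CA$ contains
$Y\cap J_k$ for infinitely many $k$. So $X\cap A$ is infinite, contrary to
$X\perp\CA$.
\end{proof}

\section{Saturated ideals}

We now determine, for three classes of forcings, when every mad family can
be destroyed without adding an unbounded real. The positive directions
rest on a standard computation with saturated ideals.

\begin{prop}\label{ideal}
Let $\CJ$ be a $\sigma$-ideal on $\kappa<\gb$. Suppose either that $\CJ$
is $\omega_1$-saturated, or that $\kappa=\omega_1$ and $\CJ$ is
$\omega_2$-saturated. Then forcing with $\CP(\kappa)/\CJ$ is bounding and
destroys every mad family.
\end{prop}

\begin{proof}
The generic ultrafilter $U$ is a $V$-measure and $\kappa<\ga$, so Lemma
\ref{average} gives the second assertion.

In either case, any antichain can be listed so that each member has
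countably many predecessors. It can therefore be represented by pairwise
disjoint sets. Given a name for $f\in{}^\omega\omega$, choose for each $n$
a maximal antichain of disjoint sets deciding $f(n)$. For $\beta<\kappa$,
let $f_\beta(n)$ be the value decided by the set containing $\beta$, or
$0$ if there is no such set. In the extension,
$\{\beta:f_\beta(n)=f(n)\}\in U$ for every $n$.

Take $g\in V$ with $f_\beta\leq^*g$ for all $\beta<\kappa$. For some $m$,
\[ \{\beta:(\forall n\geq m)\;f_\beta(n)\leq g(n)\}\in U. \]
It follows that $f(n)\leq g(n)$ for all $n\geq m$.
\end{proof}

\begin{theorem}\label{ccc}
Assume $\gp=\gc$. The following are equivalent:
\begin{enumerate}
\item Every mad family is destroyed by some bounding ccc forcing.
\item Some $\kappa<\gc$ carries an $\omega_1$-saturated $\sigma$-ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{ideal} gives $2\rightarrow1$. Conversely, take a bounding
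ccc forcing which destroys the family of Theorem \ref{main}. By that
theorem and Lemma \ref{scale}(3), there are $\kappa<\gc$, a name $\dot U$
and a condition $p$ forcing that $\dot U$ is a $V$-measure on $\kappa$.
Then
\[ \CJ=\{S\sub\kappa:p\Vdash S\notin\dot U\} \]
is a $\sigma$-ideal. For $S\notin\CJ$, choose $p_S\leq p$ forcing
$S\in\dot U$. If $S\cap S'\in\CJ$, then $p_S$ and $p_{S'}$ are
incompatible. So $\CJ$ is $\omega_1$-saturated.
\end{proof}

\begin{theorem}\label{omegatwo}
Assume $\gp=\gc=\omega_2$.
\begin{enumerate}
\item There is a mad family which remains maximal in every bounding
extension that preserves $\omega_1$.
\item Every mad family is destroyed by some bounding $\omega_2$-cc forcing
if and only if $\omega_1$ carries an $\omega_2$-saturated $\sigma$-ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
There is no $V$-measure on a countable set, so the cardinal $\kappa$ in
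Theorem \ref{main} can only be $\omega_1$. Part 2 is then proved exactly
as Theorem \ref{ccc}.

For 1, by Theorem \ref{main} and Lemma \ref{scale}(3) it is enough to show
that a $V$-measure $U$ on $\omega_1$ makes $\omega_1$ countable. This is
Ulam's argument. Fix in $V$ injections $e_\beta:\beta\to\omega$ for
$\beta<\omega_1$. For each $\xi<\omega_1$ there is $n_\xi$ such that
$\{\beta>\xi:e_\beta(\xi)=n_\xi\}\in U$. Any two of these sets intersect,
so the map $\xi\mapsto n_\xi$ is injective.
\end{proof}

In particular, the Proper Forcing Axiom gives a mad family which no proper
bounding forcing destroys. By \cite{js}, the equivalent statements in part
2 imply that there is an inner model with a Woodin cardinal. For proper
forcing and an arbitrary continuum we obtain the exact consistency
strength.

\begin{theorem}\label{proper}
The following are equiconsistent over ZFC:
\begin{enumerate}
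\item There is a measurable cardinal.
\item MA holds, and every mad family is destroyed by some bounding ccc
forcing.
\item MA holds, and every mad family is destroyed by some bounding proper
forcing.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\kappa$ is measurable, force MA and $\gc>\kappa$ by a ccc order. By a
theorem of Prikry \cite[Chapter 22]{jech}, a measurable cardinal carries
an $\omega_1$-saturated $\sigma$-ideal in every ccc extension. So 2 holds
there by Theorem \ref{ccc}. Clearly 2 implies 3.

Assume 3. By Theorem \ref{main} and Lemma \ref{scale}(3), some proper
bounding extension $W$ contains a $V$-measure $U$, say on $\kappa$. We
claim that the ultrapower of $V$ by $U$, formed with functions from $V$,
is well-founded. Otherwise $W$ has a sequence of ordinal-valued functions
$f_n\in V$ which is strictly decreasing modulo $U$. By properness, there
are a sequence $\la h_i:i\in\omega\ra\in V$ of ordinal-valued functions on
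$\kappa$ and $e\in{}^\omega\omega\cap W$ with $f_n=h_{e(n)}$. Choose
$g\in V$ with $e\leq g$.

For $\beta<\kappa$, let $T_\beta$ be the tree of finite sequences $s$
which lie pointwise below $g$ and satisfy
$h_{s(0)}(\beta)>h_{s(1)}(\beta)>\cdots$. By K\"onig's lemma $T_\beta$ is
finite. So for some $n$, the set of $\beta$ such that $T_\beta$ has no
sequence of length $n$ belongs to $U$. But
$\{\beta:e\res n\in T_\beta\}$ also belongs to $U$, a contradiction.

Thus in $W$ there is a nontrivial elementary embedding $j$ of $V$ into a
transitive class. We use two results of Dodd and Jensen \cite{dodd}. If
there is no inner model with a measurable cardinal, then the core model
$K$ is unchanged by set forcing, and $K$ has no nontrivial elementary
embedding into a transitive class. Since $j\res K$ would be such an
embedding, $W$ has an inner model with a measurable cardinal.
\end{proof}

\section{Examples}

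The first two examples show that the measures of Theorem \ref{main} occur
in familiar situations. The other two settle further questions from
\cite{laf}.

\begin{eple}\label{mm}
Under Martin's Maximum every filter $\CF(\CA)$ can be diagonalized without
adding an unbounded real, but for some $\CA$ this cannot be done without
collapsing $\omega_1$.
\end{eple}

Martin's Maximum implies that $\gp=\gc=\omega_2$ and that the
nonstationary ideal on $\omega_1$ is $\omega_2$-saturated \cite{fms}. So
Theorem \ref{omegatwo} applies. \qed

\begin{eple}
If $\gd<\ga$ and there is a Woodin cardinal, then every filter $\CF(\CA)$
can be diagonalized without adding an unbounded real.
\end{eple}

Let $\kappa=\gd^+$. Below a suitable condition, the stationary tower
\cite{larson} adds an elementary embedding $j:V\to M$ with critical point
$\kappa$, where $M$ is transitive and contains all reals of the extension.
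A dominating family of size $\gd$ is fixed by $j$, so it remains
dominating. Finally $\{S\in\CP(\kappa)\cap V:\kappa\in j(S)\}$ is a
$V$-measure and $\kappa\leq\ga$, so Lemma \ref{average} applies. \qed

\medskip
For a filter $\CF$, let $\CF^+$ consist of the sets whose complement is
not in $\CF$. Following \cite{laf}, $\CF$ is a \emph{strong P$^+$-filter}
if for every sequence of sets $X_n\in\CF^+$ there are finite sets
$F_n\sub X_n$ such that each member of $\CF$ meets almost every $F_n$.
Question 4 of \cite{laf} asks whether all such filters can be diagonalized
without adding an unbounded real. When $\gd=\omega_1$, the tight mad
family of \cite{pg} gives a counterexample. By Example \ref{mm}, no mad
family gives one under Martin's Maximum. Nevertheless the answer remains
negative.

\begin{eple}
(MA) A strong P$^+$-filter which is not diagonalized in any bounding
extension.
\end{eple}

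Keep the partitions $P_\alpha$ of Section 2. List all sequences of subsets
of $\omega$ as $\la X^\xi_n:n\in\omega\ra$, $\xi<\gc$, with
$X^0_n=\omega$. List $\gc\times{}^\omega\omega$ as $(\alpha_\xi,g_\xi)$,
$\xi<\gc$, with $\alpha_\xi\leq\xi$.

At stage $\xi$ we choose a set $D_\xi$, a function
$c_\xi:\omega\to\omega$ and a set $C_\xi$. Let $\CI_\xi$ be the ideal
generated by the finite sets, the sets $C_\eta$ and the fibers of
$c_\eta$, for $\eta<\xi$. Call $\xi$ \emph{active} if no $X^\xi_n$ is in
$\CI_\xi$. We require the following.
\begin{enumerate}
\item The sequence $\la D_\eta:\eta\leq\xi\ra$ is spaced. If $\xi$ is
active, then $D_\xi$ is a union of disjoint finite sets
$F^\xi_n\sub X^\xi_n$ such that each $B\in\CI_\xi$ satisfies
$|F^\xi_n\sm B|\geq n$ for almost all $n$.
\item For active $\eta\leq\xi$, $B\in\CI_\eta$, finite $G\sub[\eta,\xi]$
and $j\in\omega$,
\[ \liminf_n\frac1n\,
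\bigl|\{i\in F^\eta_n\sm B:(\forall\alpha\in G)\;c_\alpha(i)=j\}\bigr|>0. \]
\item $C_\xi\perp\{D_\eta:\alpha_\xi\leq\eta\leq\xi\}$, and
$C_\xi=\bigcup_k\{i\in J_k:c_{\alpha_\xi}(i)>k\}$ for some distinct
intervals $J_k\in P_{\alpha_\xi}$ with $\min J_k\geq g_\xi(k)$.
\end{enumerate}

If $\xi$ is not active, put $D_\xi=\emptyset$. Otherwise, since $\CI_\xi$
has fewer than $\gb$ generators, there is $f\in{}^\omega\omega$ such that
\[ (\forall B\in\CI_\xi)(\forall^\infty m)(\forall n\leq m)\;
   |(X^\xi_n\cap[m,f(m)))\sm B|\geq m. \]
Put $F^\xi_n=X^\xi_n\cap[m_n,f(m_n))$ for a rapidly increasing sequence
$m_n$. By Lemma \ref{spaced}(2), this gives 1.

For 2, choose the values $c_\xi(i)$ independently at random, the value $j$
having probability $2^{-j-1}$. Suppose that $S_n$ are finite sets with
$\liminf_n|S_n|/n>0$. The probability that fewer than $2^{-j-2}|S_n|$
points of $S_n$ receive the value $j$ decays exponentially in $n$. So
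almost surely this happens only finitely often. There are fewer than $\gc$
sequences to consider, and under MA fewer than $\gc$ null sets do not
cover the space. Hence a suitable $c_\xi$ exists. Finally, 3 is obtained
from Lemma \ref{spaced}(1).

Let $\CI=\bigcup_\xi\CI_\xi$ and let $\CF$ be the dual filter.

\medskip\noindent{\bf Claim:} If $\eta$ is active and $B\in\CI$, then
$F^\eta_n\not\sub B$ for almost all $n$.

\medskip
Choose $B_0\in\CI_\eta$, a finite $H\sub[\eta,\gc)$ and $j\in\omega$ with
\[ B\sub B_0\cup\bigcup_{\xi\in H}\bigl(C_\xi\cup\{i:c_\xi(i)<j\}\bigr). \]
Let $G=H\cup\{\alpha_\xi:\xi\in H,\ \alpha_\xi\geq\eta\}$, and let $S$ be
the set of $i\in D_\eta\sm B_0$ such that $c_\alpha(i)=j$ for all
$\alpha\in G$. By 2, $S$ meets almost every $F^\eta_n$. For $\xi\in H$,
the set $S\cap C_\xi$ is finite. This follows from the first half of 3 if
$\alpha_\xi<\eta$, and from the second half if $\alpha_\xi\geq\eta$. Thus
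$S\cap B$ is finite, which proves the claim.

\medskip
Since $0$ is active, $\CF$ is proper. Every sequence from $\CF^+$ is
listed at an active stage, so $\CF$ is a strong P$^+$-filter.

Suppose that $X$ diagonalizes $\CF$ in a bounding extension. Choose
$\alpha$ such that $X$ is $P_\alpha$-dense. Since $X$ meets each fiber of
$c_\alpha$ in a finite set, there is $g\in V$ such that $c_\alpha(i)>k$
for all $k$ and all $i\in X\sm g(k)$. Take $\xi$ with
$(\alpha_\xi,g_\xi)=(\alpha,g)$. Then $X\cap J_k\sub C_\xi$ for all the
intervals $J_k$ of requirement 3. So $X\cap C_\xi$ is infinite, a
contradiction. \qed

\medskip
A filter $\CF$ has the \emph{strong Baire property} if $\CF\cap\CC$ has
the Baire property in $\CC$ for every closed $\CC\sub\CP(\omega)$.
Laflamme proved that every $\CF(\CA)$ is a completely meager P$^+$-filter,
and hence hereditarily meager. The following simple example therefore
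answers his Questions 1 and 3 negatively.

\begin{eple}
A mad family $\CA$ such that $\CF(\CA)$ does not have the strong Baire
property.
\end{eple}

Work on the countable set ${}^{<\omega}2$, and let
$b_x=\{x\res n:n\in\omega\}$ for $x\in{}^\omega2$. Fix a Bernstein set
$S\sub{}^\omega2$. Take the sets $b_x$ for $x\in S$, and for each
$x\notin S$ split $b_x$ into infinitely many infinite pieces. Extend the
resulting family to a mad family $\CA$. The complements of the sets $b_x$
form a closed copy $\CC$ of ${}^\omega2$, and the complement of $b_x$ is
in $\CF(\CA)$ exactly when $x\in S$. So $\CF(\CA)\cap\CC$ is a Bernstein
subset of $\CC$. \qed

\section{Conclusion}

The stationarity of $E$ was used only to find the ordinal $\delta$ in the
proof of Theorem \ref{main}. It is the one thing which keeps that theorem
from covering all bounding forcings.

\medskip\noindent{\bf Question 1:} Does Theorem \ref{main} hold for all
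bounding extensions?

\medskip
The first case is $\gc=\omega_2$. There Theorem \ref{omegatwo} leaves open
only forcings which collapse $\omega_1$ and are not $\omega_2$-cc.

\medskip\noindent{\bf Question 2:} Assume MA and $\gc=\omega_2$, and
suppose that every mad family is destroyed by some bounding forcing. Must
$0^\sharp$ exist?

\medskip
Lemma \ref{key} relies on small sets of reals having only relatively
$F_\sigma$ subsets, which does not follow from $\gb=\gc$.

\medskip\noindent{\bf Question 3:} Does $\gb=\gc=\omega_2$ imply that some
mad family survives all proper bounding forcings?

\end{document}
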